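\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbf V}
\newcommand{\f}{\mathbf f}
\newcommand{\bb}{\mathbf b}
\newcommand{\E}{\mathcal E}
\newcommand{\tg}{\nabla_\Gamma}
\newcommand{\gint}{\int_{\Gamma(t)}}
\allowdisplaybreaks

\title{Separation for the evolving surface Cahn-Hilliard equation with rough advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cahn-Hilliard equation with logarithmic potential, at temperature $\theta$, on a closed surface moving in $\R^3$. Caetano, Elliott, Grasselli and Poiatti proved that solutions separate from the pure phases when the surface velocity and the advective velocity are continuously differentiable in time. We remove this hypothesis for both fields and determine the exact range of Lebesgue exponents: separation holds for all advective velocities in $L^q_tL^p_x$ if and only if $q=\infty$ and $p>2$. In the critical class $L^\infty_tL^2_x$ it holds whenever the squared velocity concentrates a mass smaller than $\pi\theta^2$ at points, and this constant cannot be raised above $2\pi\theta^2$. For $p>2$ we also cover singularities weaker than the logarithmic one. The proof rests on a monotonicity formula for time averages and applies directly to weak solutions.
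\end{abstract}

\section{Introduction}

Let $\Gamma(t)\subset\R^3$, $t\in[0,T]$, be closed connected surfaces transported by a given velocity $\V$ with tangential part $\V_\tau$, and let $\V_a$ be a tangential advective velocity. The evolving surface Cahn-Hilliard equation of \cite{CE,CEGP} is
\begin{equation}\label{CH}
\begin{cases}
\partial^\bullet u+u\,\tg\cdot\V-\tg\cdot\big(u(\V_\tau-\V_a)\big)=\Delta_\Gamma w,\\
w=-\Delta_\Gamma u+F'(u),
\end{cases}
\qquad u(0)=u_0.
\end{equation}
Here $\partial^\bullet$ is the material derivative, $u$ is a concentration difference, $w$ is the chemical potential, and
\begin{equation}\label{log}
F(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big)+\frac{1-s^2}2,\qquad 0<\theta<1.
\end{equation}
Our aim is to find the velocities for which the strict separation property holds, that is, for every $\tau\in(0,T)$ there is $\delta>0$ with
\begin{equation}\label{sep}
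\|u(t)\|_{L^\infty(\Gamma(t))}\le1-\delta\qquad\text{for all }t\in[\tau,T].
\end{equation}

In planar domains, \eqref{sep} goes back to Miranville and Zelik \cite{MZ}, and other proofs were given in \cite{GGM,GGG}. Gal and Poiatti \cite{GP} extended it to potentials with $|F'(s)|\gtrsim|\ln(1-|s|)|^\lambda$ near $\pm1$, where $\lambda>1/2$. Non-degenerate mobilities are treated in \cite{CGGG}. The regularity theory for the convective equation in \cite{Ab,AGG,KS} concerns divergence-free velocities having a derivative in space or in time; see \cite{ES} for the coupling with a fluid on a moving surface.

The closest earlier result is that of Caetano, Elliott, Grasselli and Poiatti \cite[Section 3]{CEGP}. They prove \eqref{sep} for \eqref{CH}--\eqref{log} under their Assumptions $\mathbf B_\Phi$, namely
\begin{equation}\label{B}
\V\in C^1([0,T];C^2),\qquad \V_a\in C^1([0,T];C^1).
\end{equation}
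The time derivatives are needed because the equation is tested with $\partial^\bullet w$. The same paper treats a weighted model for which \eqref{B} is unnecessary. The difficulty specific to \eqref{CH} is compression, which pushes $u$ towards $\pm1$ at a rate that does not vanish at the pure phases.

We assume only $\V\in C^0([0,T];C^2)$, as in the existence theory. For a field $\f$ that is bounded in time with values in $L^2$, define its concentration by
\begin{equation}\label{kappa}
\kappa(\f):=\lim_{R\to0}\ \esssup_{t\in(0,T)}\ \sup_{x\in\Gamma(t)}\int_{\Gamma(t)\cap B_R(x)}|\f|^2 .
\end{equation}
Theorems \ref{main} and \ref{counter} give the following picture.
\begin{itemize}
\item Separation holds if $\kappa(\V_a)<\pi\theta^2$. This includes every $\V_a\in L^\infty_tL^p_x$ with $p>2$, and every $\V_a\in C^0_tL^2_x$. One may also add any field which lies in $L^\infty_tL^2_x$ together with its divergence.
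\item Separation can fail for $\V_a\in L^\infty_tL^2_x$ with $\kappa(\V_a)\le2\pi\theta^2+\varepsilon$, for any $\varepsilon>0$. It can also fail for a field belonging to $L^q_tC^k_x$ for all finite $q$ and $k$.
\item For $\V_a\in L^\infty_tL^p_x$ with $p>2$, separation persists for singularities of order $|\ln(1-|s|)|^\lambda$, $1/2<\lambda\le1$, provided $F''(s)\le C/(1-|s|)$.
\end{itemize}
The question is thus settled in the scale $L^q_tL^p_x$. At the endpoint we locate the critical concentration in $[\pi\theta^2,2\pi\theta^2]$, but we do not determine its value. All the results are two-dimensional.

The usual route to \eqref{sep} passes through a bound for $w$ in $L^\infty_tH^1_x$, which is not available here. Instead, we use the convexity of the energy to show that averages of $\|w\|_{H^1}^2$ over time intervals of length $h$ grow at most like $\ln(1/h)$. This makes $w$ continuous in time with values in $L^2$, which in turn allows us to localise the estimate in space. The localised coefficient of $\ln(1/h)$ is $\kappa/2$. If $\kappa<\pi\theta^2$, it follows that near any point, and at some time in each such interval, $1-|u|$ is much larger than $h^{\gamma}$ for some $\gamma<1/2$. Since $u$ changes by $O(h^\gamma)$ during the interval, \eqref{sep} follows.

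Obtaining time regularity from the subgradient inequality is an idea from the theory of gradient flows, see Br\'ezis \cite{Br} and Savar\'e \cite{Sa}. The quantity in our monotonicity formula is a backward analogue of the Moreau-Yosida quotients in \cite[Chapter 3]{AGS}. The factor $\pi$ comes from the capacity computation underlying Moser's inequality \cite{Mo}.

Section \ref{sec:ass} lists the assumptions. Section \ref{sec:main} contains the estimates and the separation theorem, and Section \ref{sec:counter} the counterexamples. The monotonicity formula is proved in Appendix \ref{app:mon}, and two elementary inequalities are recorded in Appendix \ref{app:ineq}.

\section{Surface motion and potential: assumptions}\label{sec:ass}

Let $\Gamma_0\subset\R^3$ be a closed, connected, orientable $C^2$-surface. As in \cite{CEGP}, $L^q_X$ denotes the space of functions which are $L^q$ in time with values in $X(\Gamma(t))$.

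\medskip
\noindent\textbf{Assumption $\mathbf A_\Phi$.} $\Gamma(t)=\Phi^0_t(\Gamma_0)$, where $\Phi^0_t$ is the flow of a field $\V\in C^0([0,T];C^2(\R^3;\R^3))$.

\medskip
\noindent\textbf{Assumption $\mathbf A_a$.} $\V_a=\f_1+\f_2$, where $\f_1,\f_2\in L^\infty_{L^2}$ are tangential and $\tg\cdot\f_2\in L^\infty_{L^2}$.

\medskip
\noindent\textbf{Assumption $\mathbf A_F$.} $F(s)=F_0(s)+(1-s^2)/2$, where $F_0\in C^0([-1,1])\cap C^2(-1,1)$. The function $\beta:=F_0'$ vanishes at $0$ and, for some $\lambda\in(1/2,1]$ and $c,C>0$,
\[
|\beta(s)|\ge c\,|\ln(1-|s|)|^\lambda-C,\qquad 0\le\beta'(s)\le\frac C{1-|s|}.
\]

\medskip
Every tangential field in $L^\infty_{L^2}$ satisfies $\mathbf A_a$ with $\f_2=0$, and \eqref{log} satisfies $\mathbf A_F$ with $\lambda=1$. Under $\mathbf A_F$, the function $(1-s^2)\beta(s)$ is bounded and $F_0\in C^{0,1/2}([-1,1])$.

We identify functions on $\Gamma(t)$ with their pullbacks to $\Gamma_0$, so that $\partial^\bullet=\partial_t$. The pulled back metric and the area ratio $J_t$ belong to $C^1([0,T];C^1)$. Hence Sobolev norms of order at most two at different times are uniformly equivalent, and elliptic estimates are uniform in $t$. We write $\|\cdot\|$ for the $L^2$ norm and $\langle\cdot,\cdot\rangle$ for the duality between $H^{-1}$ and $H^1$ which extends the product of $L^2(\Gamma_0)$. Finally, we set
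\[
\bb:=\V_\tau-\V_a=-\f_1+\bb_2,\qquad \bb_2:=\V_\tau-\f_2 .
\]
Since $\V_\tau$ is bounded in $C^1$, both $\bb_2$ and $\tg\cdot\bb_2$ lie in $L^\infty_{L^2}$.

\medskip
\noindent\textbf{Convention on constants.} We fix $\tau\in(0,T)$ and put
\[
h_0:=\min\{\tau/4,1/e\},\qquad L(h):=\ln(1/h).
\]
Positive constants $c,C$ may depend on $\tau$, $T$, the surfaces, the velocities and $F$. They depend on $u_0$ only through the number $m_0$ in \eqref{mass}.

\section{Separation under rough advection}\label{sec:main}

Assumptions $\mathbf A_\Phi$, $\mathbf A_a$ and $\mathbf A_F$ are in force throughout this section.

\subsection{Weak formulation}

Following \cite{CE}, we call $u_0\in H^1(\Gamma_0)$ admissible if $|u_0|\le1$ and
\begin{equation}\label{mass}
m_0:=\max_{t\in[0,T]}\frac1{|\Gamma(t)|}\Big|\int_{\Gamma_0}u_0\Big|<1 .
\end{equation}
A weak solution is a pair $u\in L^\infty_{H^1}\cap H^1_{H^{-1}}$, $w\in L^2_{H^1}$, with $u(0)$ admissible, $|u|<1$ almost everywhere and $\beta(u)\in L^2_{L^2}$, such that for almost all $t$ and all $\eta\in H^1$
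\begin{align}
\langle\partial_tu,J_t\eta\rangle+\gint(\tg w+u\bb)\cdot\tg\eta+\gint u\eta\,\tg\cdot\V&=0,\label{w1}\\
\gint\tg u\cdot\tg\eta+\gint\beta(u)\eta&=\gint(w+u)\eta .\label{w2}
\end{align}
Mass is conserved, so the mean value $\bar u(t)$ of $u$ on $\Gamma(t)$ satisfies $|\bar u(t)|\le m_0$.

\begin{remark}
For \eqref{log} and regular $\V_a$, weak solutions are constructed in \cite{CE}. Since $|u|\le1$, the energy estimate involves only the $L^2_{L^2}$ norm of $\V_a$, so existence extends to our fields by approximation. The results below concern an arbitrary weak solution and do not depend on its construction.
\end{remark}

Fix a weak solution and set $n(t):=1+\|w(t)\|_{H^1}$. Testing \eqref{w2} with truncations of $|\beta(u)|^{q-2}\beta(u)$, as in \cite{CEGP}, and using the two-dimensional Sobolev inequality and elliptic regularity, we have
\begin{equation}\label{ell}
\|\beta(u)\|_{L^q}\le\|w+u\|_{L^q}\le C\sqrt q\,n,\qquad \|u\|_{W^{2,q}}\le C_q(1+\|w\|_{L^q}),\qquad 2\le q<\infty .
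\end{equation}
In particular $\|u\|_{C^{1,\alpha}}\le C_\alpha n$ for every $\alpha<1$. Next, $|\beta(u)|\le C\beta(u)(u-\bar u)+C$ by \eqref{mass}. The choices $\eta=u-\bar u$ and $\eta=1$ in \eqref{w2} therefore control the mean value of $w$. Together with \eqref{w1}, this gives
\begin{equation}\label{mean}
n\le C(1+\|\tg w\|),\qquad \|\partial_tu\|_{H^{-1}}\le Cn .
\end{equation}

For $\chi\in C^2(\Gamma_0;[0,1])$ and $v\in H^1$ with $|v|\le1$, define
\[
\E_t(v):=\gint\chi\Big(\frac12|\tg v|^2+F_0(v)\Big),\qquad z:=\chi(w+u)-\tg\chi\cdot\tg u .
\]
We denote by $\dot\E_t(v)$ the derivative in $t$ for fixed $v$. By \eqref{ell}, $\|z\|_{H^1}\le C\|\chi\|_{C^2}\,n$. The next lemma takes the place of differentiating the equation in time.

\begin{lem}\label{lem:convex}
For almost all $t_1<t_0$, the functions $\eta_s:=z(s)-J_{t_1}J_s^{-1}z(t_1)$ satisfy
\begin{equation}\label{star}
\int_{t_1}^{t_0}\!\!\int_{\Gamma(s)}\Big[(\tg w+u\bb)\cdot\tg\eta_s+u\eta_s\tg\cdot\V\Big]ds
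\le\int_{t_1}^{t_0}\Big[\dot\E_s(u(s))-\dot\E_s(u(t_0))\Big]ds .
\end{equation}
Moreover, for $s,t\in[\tau/4,T]$,
\begin{equation}\label{energy}
\|u(t)\|_{H^1}+\int_{\tau/4}^Tn^2\le C,\qquad \|u(t)-u(s)\|\le C|t-s|^{1/4}.
\end{equation}
\end{lem}

\begin{proof}
Convexity and \eqref{w2} yield, for almost all $t$,
\begin{equation}\label{subgrad}
\E_t(v)-\E_t(u(t))\ge\langle v-u(t),J_tz(t)\rangle .
\end{equation}
Take $v=u(t+k)$, add $(\E_{t+k}-\E_t)(v)$ to both sides, divide by $k$, and let $k\to0$ from either side. Locally in time, translates of $u$ converge in $L^2_{H^1}$ and difference quotients converge in $L^2_{H^{-1}}$. Hence, in distributions,
\begin{equation}\label{chain}
\frac d{dt}\E_t(u(t))=\langle\partial_tu,J_tz\rangle+\dot\E_t(u(t)).
\end{equation}
Integrate over $(t_1,t_0)$ and use \eqref{subgrad} with $t=t_1$ and $v=u(t_0)$. We find
\[
\int_{t_1}^{t_0}\langle\partial_tu(s),J_s\eta_s\rangle\,ds\ge\E_{t_0}(u(t_0))-\E_{t_1}(u(t_0))-\int_{t_1}^{t_0}\dot\E_s(u(s))\,ds,
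\]
which is \eqref{star} because of \eqref{w1}.

Now choose $\eta=u$ in \eqref{w1}. Monotonicity of $\beta$ gives $-\gint\beta(u)\Delta_\Gamma u\ge0$, and $|u|\le1$ gives $\|\tg u\|^2\le C\|\Delta_\Gamma u\|$. Thus $\frac d{dt}\|u\|^2+\|\Delta_\Gamma u\|^2\le C$, and so $\int_0^T\|\tg u\|^2\le C$. For $\chi=1$, relations \eqref{chain}, \eqref{w1} and \eqref{mean} imply
\[
\frac d{dt}\E_t(u)+\frac12\|\tg w\|^2\le C(1+\|\tg u\|^2).
\]
Integrating from a time in $(0,\tau/4)$ at which $\|\tg u\|\le C$ proves the first bound in \eqref{energy}. The second follows from \eqref{mean} by interpolation between $H^{-1}$ and $H^1$.
\end{proof}

\subsection{Time averages of the chemical potential}

We begin with a global estimate, in which the size of the constant plays no role.

\begin{prop}\label{prop:global}
For $t_0\in[\tau/2,T]$ and $0<h\le h_0$,
\begin{equation}\label{global}
N(h):=\frac1h\int_{t_0-h}^{t_0}n^2\le CL(h).
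\end{equation}
\end{prop}

\begin{proof}
By continuity it suffices to consider almost every $t_0$. Take $\chi=1$, so that $z=w+u$.

\textbf{Step 1. A weighted mean.} We have $\int_{\Gamma_0}(1-u(t_0)^2)\ge c$. Otherwise \eqref{energy} and compactness would produce an $H^1$ function with values in $\{-1,1\}$ and mean value in $[-m_0,m_0]$, which is impossible on a connected surface. Let
\[
\ell(\eta):=\int_{\Gamma_0}(1-u(t_0)^2)\,\eta\ \Big/\int_{\Gamma_0}(1-u(t_0)^2).
\]
Then $\|\eta-\ell(\eta)\|\le C\|\tg\eta\|$. Testing \eqref{w2} at time $s$ with $(1-u(s)^2)/J_s$ shows that $\int_{\Gamma_0}(1-u(s)^2)z(s)$ is bounded. Therefore, by \eqref{energy},
\begin{equation}\label{pin}
|\ell(z(s))|\le C+C(t_0-s)^{1/4}n(s)\qquad\text{for almost all }s\in(t_0-h_0,t_0).
\end{equation}

\textbf{Step 2. The monotonicity formula.} Let $H=H^1/\R$, with the Dirichlet product of $\Gamma(t_0)$. The functional
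\[
\eta\mapsto\int_{\Gamma(s)}\Big[(u\bb-\tg u)\cdot\tg\eta+u\,(\eta-\ell(\eta))\,\tg\cdot\V\Big]
\]
is represented by some $g(s)\in H$ with $\|g(s)\|_H\le C$. In \eqref{star} put $t_1=t_0-\sigma$. Replace $\eta_s$ by $z(s)-z(t_1)$, and the Dirichlet product of $\Gamma(s)$ by that of $\Gamma(t_0)$. This changes the spatial integral by at most $C\sigma(n(s)+n(t_1))^2$. The right-hand side of \eqref{star} is at most $C\sigma$. Using \eqref{pin} and Young's inequality, we obtain
\[
\frac1\sigma\int_{t_1}^{t_0}\big(z(s)+g(s),\,z(s)-z(t_1)\big)_H\,ds\le C+C\sigma^{1/2}\big(N(\sigma)+n(t_0-\sigma)^2\big).
\]
Apply Lemma \ref{lem:mon} to $\xi(\sigma)=z(t_0-\sigma)$ and $y(\sigma)=(z+g)(t_0-\sigma)$. With \eqref{mean} and \eqref{energy}, it gives
\[
N(h)\le CL(h)+C\int_h^{h_0}\sigma^{-1/2}\big(N(\sigma)+n(t_0-\sigma)^2\big)d\sigma .
\]
Since $n(t_0-\sigma)^2=(\sigma N(\sigma))'$, an integration by parts bounds the last integral by $C+\frac32\int_h^{h_0}\sigma^{-1/2}N(\sigma)\,d\sigma$. The kernel $\sigma^{-1/2}$ is integrable, so Gronwall's lemma yields \eqref{global}.
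\end{proof}

\begin{lem}\label{lem:cont}
Let $\gamma\in(0,1/2)$. For all $s,t\in[\tau/2,T]$,
\begin{equation}\label{holder}
\|u(t)\|_{C^1}\le C,\qquad \|u(t)-u(s)\|_{C^0}\le C_\gamma|t-s|^\gamma,\qquad \|u(t)-u(s)\|_{C^1}\le C|t-s|^{1/8}.
\end{equation}
Furthermore, there is $c_0\in(0,1/8]$ such that, with $\omega(h):=\exp(-c_0L(h)^{2\lambda-1})$,
\begin{equation}\label{wcont}
\|w(t)-w(s)\|+\|u(t)-u(s)\|_{H^2}\le C\,\omega(t-s)\,\big(n(t)+n(s)\big)
\end{equation}
for almost all $s,t\in[\tau/2,T]$ with $0<t-s\le h_0$.
\end{lem}

\begin{proof}
For $2^{-j}\le h_0$, Proposition \ref{prop:global} provides times
\begin{equation}\label{good}
t_j\in(t-2^{-j},t),\qquad n(t_j)^2\le Cj,
\end{equation}
which can be taken outside any given null set. By \eqref{ell}, \eqref{mean} and \eqref{global}, we have $\|u(t_j)\|_{C^{1,\alpha}}\le C_\alpha\sqrt j$ and $\|u(t_j)-u(t)\|_{H^{-1}}\le C2^{-j}\sqrt j$. Inequality \eqref{interp} with $r=2^{-j/4}$ gives
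\[
\|u(t_{j+1})-u(t_j)\|_{C^i}\le C_\alpha\sqrt j\,2^{-j(1+\alpha-i)/4},\qquad i=0,1 .
\]
By summation, $u(t)-u(t_j)$ obeys the same bound. If $|t-s|\le2^{-j}$ and $s_j$ is chosen for $s$ as in \eqref{good}, then \eqref{interp} gives this bound for $u(t_j)-u(s_j)$ as well. Taking $\alpha$ close to $1$ proves \eqref{holder}.

In proving \eqref{wcont} we may suppose that $h=t-s$ is small. Write $L=L(h)$, choose $t'\in(s,t)$ with $n(t')^2\le CL$, and let
\[
E:=\{1-|u(t')|<h^{1/8}\}.
\]
On $E$ we have $|\beta(u(t'))|\ge cL^\lambda$. Hence \eqref{ell} gives $|E|\le(C\sqrt q\,L^{1/2-\lambda})^q$. Choosing for $q$ a small multiple of $L^{2\lambda-1}$, we get $|E|\le\exp(-cL^{2\lambda-1})$.

Outside $E$, estimate \eqref{holder} with $\gamma=1/4$ and the upper bound on $\beta'$ imply $|\beta(u(t))-\beta(u(s))|\le Ch^{1/8}$. On $E$ we use \eqref{ell} with $q=4$. Altogether,
\begin{equation}\label{betacont}
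\|\beta(u(t))-\beta(u(s))\|\le C\big(h^{1/8}+|E|^{1/4}\big)\big(n(t)+n(s)\big).
\end{equation}
Subtracting the equations for $w$ at the two times gives
\[
w(t)-w(s)=-(\Delta_{\Gamma(s)}+1)\big(u(t)-u(s)\big)+\beta(u(t))-\beta(u(s))+\varrho,\qquad \|\varrho\|\le Ch\,n(t).
\]
By \eqref{holder}, the right-hand side of \eqref{betacont} therefore also bounds $\|w(t)-w(s)\|_{H^{-1}}$. Interpolation with $H^1$ gives the estimate for $w$ in \eqref{wcont}. The estimate for $u$ then follows from the last identity by elliptic regularity.
\end{proof}

Lemma \ref{lem:cont} makes the errors due to a spatial cutoff summable over dyadic time scales. We can thus repeat the argument of Proposition \ref{prop:global} locally, this time keeping track of the leading constant.

\begin{prop}\label{prop:local}
Let $\chi\in C^2(\Gamma_0;[0,1])$ and $\kappa_\chi:=\esssup_t\gint\chi|\f_1|^2$. For $t_0\in[\tau,T]$ and $0<h<h_1\le h_0$,
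\begin{equation}\label{local}
\frac1h\int_{t_0-h}^{t_0}\gint\chi|\tg w|^2\,dt\le(1+Ch_1)\frac{\kappa_\chi}2L(h)+CL(h_1)+C\|\chi\|_{C^2}\,\omega(h_1)^{1/2},
\end{equation}
where $C$ does not depend on $\chi$.
\end{prop}

\begin{proof}
Again it suffices to consider almost every $t_0$. Put $t_1=t_0-\sigma$ with $\sigma\le h_1$. The definition of $\eta_s$ and \eqref{wcont} give
\[
\|\eta_s\|+\big\|\tg\eta_s-\chi\tg\big(w(s)-w(t_1)\big)\big\|\le C\|\chi\|_{C^2}\,\omega(\sigma)\big(n(s)+n(t_1)\big).
\]
Since $\tg u$ is bounded, the contribution of $\bb_2$ to \eqref{star} satisfies
\[
\Big|\int_{\Gamma(s)}u\bb_2\cdot\tg\eta_s\Big|=\Big|\int_{\Gamma(s)}\eta_s\big(u\tg\cdot\bb_2+\bb_2\cdot\tg u\big)\Big|\le C\|\eta_s\|.
\]
The term containing $\tg\cdot\V$ obeys the same bound. By \eqref{holder} and the H\"older continuity of $F_0$, the integrand on the right of \eqref{star} is at most $C\|\chi\|_{C^0}\sigma^{1/8}\le C\|\chi\|_{C^0}\,\omega(\sigma)$.

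Let $H$ be the $L^2$ space of one-forms on $\Gamma(t_0)$ with weight $\chi$. Let $\xi(\sigma)$ and $y(\sigma)$ be the one-forms associated at time $t_0-\sigma$ with $\tg w$ and $\tg w-u\f_1$, respectively. Then $\|\xi-y\|_H^2\le(1+Ch_1)\kappa_\chi$. Freezing the metric at $t_0$ produces a relative error $O(\sigma)$, so \eqref{star} becomes
\[
\frac1\sigma\int_0^\sigma\big(y(s),\xi(s)-\xi(\sigma)\big)_H\,ds\le e(\sigma):=C\|\chi\|_{C^2}\,\omega(\sigma)\big(N(\sigma)+n(t_0-\sigma)^2\big).
\]
By \eqref{global}, and because $2\lambda-1>0$,
\[
\int_0^{h_1}e(\sigma)\frac{d\sigma}\sigma\le C\|\chi\|_{C^2}\sum_{j\ge0}\omega(2^{-j}h_1)L(2^{-j}h_1)\le C\|\chi\|_{C^2}\,\omega(h_1)^{1/2}.
\]
Also by \eqref{global}, the average of $\|\xi\|_H^2$ over $(0,h_1)$ is at most $CL(h_1)$. Lemma \ref{lem:mon} now gives \eqref{local}, since returning to the moving metric costs another factor $1+Ch_1$.
\end{proof}

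\subsection{Regularisation and strict separation}

\begin{theorem}\label{main}
Let Assumptions $\mathbf A_\Phi$, $\mathbf A_a$ and $\mathbf A_F$ hold, let $(u,w)$ be a weak solution, and let $\tau\in(0,T)$.
\begin{itemize}
\item[(i)] For all $q<\infty$ and $t\in[\tau,T]$ we have $\|u(t)\|_{W^{2,q}(\Gamma(t))}\le C_q$. If $\f_1=0$, then also $\|w(t)\|_{H^1(\Gamma(t))}\le C$ for almost all $t\in[\tau,T]$.
\item[(ii)] If $F$ is the logarithmic potential \eqref{log} and
\[
\kappa(\f_1)<\pi\theta^2,
\]
then the strict separation property \eqref{sep} holds.
\item[(iii)] If $\f_1\in L^\infty_{L^p}$ for some $p>2$, then \eqref{sep} holds for every potential satisfying $\mathbf A_F$.
\end{itemize}
The constants, including $\delta$, depend on the initial datum only through $m_0$.
\end{theorem}

\begin{remark}
We have $\kappa(\f_1)=0$ if $\f_1\in L^\infty_{L^p}$ with $p>2$, by H\"older's inequality, and if $\f_1\in C^0_{L^2}$, by compactness of its range. If $\V_a$ and $\tg\cdot\V_a$ lie in $L^\infty_{L^2}$, we may take $\f_1=0$. In that case we recover, without \eqref{B}, all the bounds on $w$, $u$, $F'(u)$ and $F''(u)$ proved on $[\tau,T]$ in \cite{CEGP}. We make no claim about the bound for $\partial^\bullet u$ in $L^2_{H^1}$ obtained there.
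\end{remark}

\begin{proof}
\underline{Part (i).} Take the times \eqref{good}. By \eqref{wcont} and the Gagliardo-Nirenberg inequality,
\[
\|w(t_{j+1})-w(t_j)\|_{L^q}\le C_q\sqrt j\,\omega(2^{-j})^{2/q},\qquad q\ge2.
\]
This is summable in $j$. So $w(t_j)$ is bounded in $L^q$, and $u(t_j)$ is bounded in $W^{2,q}$ by \eqref{ell}. Letting $j\to\infty$ gives the first claim. If $\f_1=0$, use \eqref{local} with $\chi=1$ and $h_1=h_0$, let $h\to0$, and recall \eqref{mean}.

\medskip
\underline{Part (ii).} We treat the phase $-1$; the argument for $+1$ is symmetric. Steps 1 and 2 use only $\mathbf A_F$.

Fix $\gamma\in(1/4,1/2)$ and $\varepsilon\in(0,1)$. In this proof, $K$ denotes constants which may also depend on $\gamma$ and $\varepsilon$. Let $v=1+u$, and suppose that for some small $h$
\begin{equation}\label{contra}
v(x_0,t_0)\le h^\gamma\qquad\text{at a point }(x_0,t_0)\in\Gamma_0\times[\tau,T].
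\end{equation}
We shall show that this is impossible when $h$ is below a threshold independent of $(x_0,t_0)$.

\textbf{Step 1. Choice of a time.} For small $R$, choose $\chi$ equal to $1$ on $\Gamma_0\cap B_R(x_0)$ and supported in $B_{2R}(x_0)$, with $\|\chi\|_{C^2}\le CR^{-2}$. Write $L=L(h)$, and let $\mathcal D$ be the right-hand side of \eqref{local}. By Chebyshev's inequality, \eqref{global} and \eqref{local}, there is $s\in(t_0-h,t_0)$ at which \eqref{w2} holds and
\begin{equation}\label{time}
\int_{\Gamma(s)}\chi|\tg w|^2\le(1+\varepsilon)\mathcal D,\qquad n(s)^2\le KL .
\end{equation}
Set $r=h^{\gamma/2}$. By \eqref{holder} and \eqref{contra}, $v(x_0,s)\le Kr^2$.

\textbf{Step 2. The elliptic equation at time $s$.} Write $\Gamma(s)$ as a graph over its tangent plane at $\Phi^0_s(x_0)$, and let $D_\rho$ be the coordinate disc of radius $\rho$. On $D_{cR}$ we have $\chi=1$, and the metric is Euclidean up to a factor $1+O(R)$. We assume $r\le cR$.

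Since $v\ge0$ and $\|v\|_{C^{1,4\gamma-1}}\le K\sqrt L$, for $x\in D_r$ and small $h$ we have
\[
v(x)\le v(x)+v(-x)\le2v(0)+K\sqrt L\,r^{4\gamma}\le K\sqrt L\,h^{2\gamma^2}\le h^{4\gamma^3}.
\]
Let $w_r$ be the Euclidean mean of $w(s)$ over $D_r$. By \eqref{w2},
\[
-\Delta_\Gamma v\ge(w-w_r)+\Theta\quad\text{in }D_r,\qquad \Theta:=w_r-1+|\beta(-1+h^{4\gamma^3})| .
\]
Consider the Dirichlet problem for $-\Delta_\Gamma$ in $D_r$ with zero boundary values. The solution with right-hand side $1$ is at least $cr^2$ at the centre. The solution with right-hand side $w-w_r$ is bounded by $Cr\|w-w_r\|_{L^2(D_r)}\le Cr^2n(s)$. If $\Theta\ge0$, the maximum principle and $v\ge0$ give
\[
Kr^2\ge v(0)\ge r^2\big(c\Theta-Cn(s)\big).
\]
Hence $\Theta\le K\sqrt L$ in all cases.

To estimate $w_r$, apply \eqref{discs} between the radii $r$ and $cR$, and then between $cR$ and a fixed radius. Since $\ln(1/r)=\gamma L/2$, we conclude from \eqref{time} that
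\begin{equation}\label{key}
|\beta(-1+h^{4\gamma^3})|\le(1+CR)\Big(\frac{\gamma L}{4\pi}(1+\varepsilon)\mathcal D\Big)^{1/2}+K\Big(L\ln\frac1R\Big)^{1/2}.
\end{equation}

\textbf{Step 3. Comparison of the constants.} For the potential \eqref{log}, the left-hand side of \eqref{key} is at least $2\theta\gamma^3L$. Fix $\kappa'$ with $\kappa(\f_1)<\kappa'<\pi\theta^2$. For small $R$ we have $\kappa_\chi\le\kappa'$, uniformly in $x_0$. Dividing \eqref{key} by $L$, with $R$ and $h_1$ fixed, we get
\[
2\theta\gamma^3\le(1+CR)\Big(\frac{\gamma(1+\varepsilon)(1+Ch_1)\kappa'}{8\pi}\Big)^{1/2}+O(L^{-1/2}).
\]
As $\gamma\to1/2$ and $\varepsilon,R,h_1\to0$, the left-hand side tends to $\theta/4$, while the first term on the right tends to $\frac14\sqrt{\kappa'/\pi}<\theta/4$. We can thus fix these four parameters, and then a small $h$, so that the inequality is false. This excludes \eqref{contra} and proves \eqref{sep} with $\delta=h^\gamma$.

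\medskip
\underline{Part (iii).} We use \eqref{key} with $\gamma=1/3$ and $\varepsilon=1/2$, and now let $R$ and $h_1$ depend on $h$. Define them by
\[
R^{2-4/p}=L^{-1},\qquad \omega(h_1)=R^4 .
\]
Then $\kappa_\chi\le C/L$ by H\"older's inequality, and $L(h_1)\le C(\ln L)^{1/(2\lambda-1)}$. For small $h$ the requirements $r\le cR$ and $h<h_1\le h_0$ are met, and $\mathcal D\le C(\ln L)^{1/(2\lambda-1)}$. Thus \eqref{key} and $\mathbf A_F$ give
\[
cL^\lambda-C\le CL^{1/2}(\ln L)^{1/(4\lambda-2)}.
\]
Since $\lambda>1/2$, this fails for small $h$, and \eqref{contra} is again excluded.
\end{proof}

\section{Loss of separation}\label{sec:counter}

In this section $F$ is given by \eqref{log}, $\V=0$, and $\Gamma(t)=\Gamma$ is a smooth closed connected surface with a marked point $x_0$.

\begin{theorem}\label{counter}
In each of the following cases there are $T>0$, a tangential field $\V_a$ and a weak solution $(u,w)$ on $[0,T]$, all smooth for $t<T$, such that $-1<u\le-1/2$ for $t<T$ and $u(x_0,t)\to-1$ as $t\to T$.
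\begin{itemize}
\item[(i)] $\Gamma$ is arbitrary, and $\V_a\in L^q(0,T;C^k(\Gamma))$ for all finite $q$ and $k$.
\item[(ii)] $\Gamma$ is flat near $x_0$, $\varepsilon>0$ is given, and $\V_a\in L^\infty(0,T;L^2(\Gamma))$ with $\kappa(\V_a)\le2\pi\theta^2+\varepsilon$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\sigma=T-t$. We construct $u$, define $w=-\Delta_\Gamma u+F'(u)$, and find a field $\mathbf q$ with $\partial_tu-\Delta_\Gamma w=\tg\cdot\mathbf q$. Then \eqref{CH} holds with $\V_a=-\mathbf q/u$. In both cases $\tg u$ will be bounded and $\|w\|_{H^1}$ will grow at most like a power of $|\ln\sigma|$, so that $(u,w)$ is a weak solution on $[0,T]$.

\medskip
\underline{Part (i).} Let $\psi(x)=\exp(-|x-x_0|^{-2})$ and, for a small constant $a_0>0$,
\[
u=-1+a_0\frac{\psi+\sigma}{\int_\Gamma(\psi+\sigma)},\qquad \mathbf q=\tg\Delta_\Gamma^{-1}\partial_tu-\tg w .
\]
The mass of $u$ is constant, and $u$ is smooth up to $t=T$. Since $|\tg^j\psi|\le C_j\psi(1+|\ln\psi|)^{3j/2}$, we have
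\[
\frac{|\tg^j\psi|}{\psi+\sigma}\le C_j(1+|\ln\sigma|)^{3j/2}.
\]
The only singular term in $w$ is $\frac\theta2\ln(\psi+\sigma)$. Hence $\|\V_a(t)\|_{C^k}\le C_k(1+|\ln\sigma|)^{3(k+1)/2}$, which lies in $L^q(0,T)$ for every finite $q$.

\medskip
\underline{Part (ii).} \textbf{Step 1. A linear flow with flux of squared norm $2\pi\theta^2$.} Let $G_\sigma$ be the kernel of $e^{-\sigma\Delta^2}$ on $\R^2$, and write $y=\sigma^{-1/4}x$. Define
\[
v_1:=\pi\theta\int_0^\sigma x\cdot\nabla G_s(x)\,ds=\sigma^{1/2}U_1(y),\qquad w_1:=-\Delta v_1+\theta\ln|x| .
\]
The profile $U_1$ is radial and smooth away from $0$. It decays rapidly with all its derivatives, and it is $O(|y|^2|\ln|y||)$ at $0$. With Fourier variable $\zeta$ and $a=\sigma|\zeta|^4$, a direct computation gives
\[
\widehat{\partial_tv_1}=2\pi\theta(1-2a)e^{-a},\qquad \widehat{\Delta w_1}=2\pi\theta(1+2a)e^{-a}.
\]
In particular, $W_1:=w_1|_{\sigma=1}$ is smooth. Moreover $\partial_tv_1-\Delta w_1=\nabla\cdot\mathbf j_1$ with $\mathbf j_1=-8\pi\theta\sigma\nabla\Delta G_\sigma$, and
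\begin{equation}\label{flux}
\|\mathbf j_1\|^2_{L^2(\R^2)}=\frac{64\pi^2\theta^2}{2\pi}\int_0^\infty\rho^7e^{-2\rho^4}d\rho=2\pi\theta^2 .
\end{equation}

\textbf{Step 2. A positive smooth profile.} Let $M$ be large, and let $k$ be the radial $C^1$ solution of
\[
\Delta k=\frac\theta2\ln\big(1+(M|y|)^{-2}\big),\qquad k(0)=1/M .
\]
Then $|\nabla k|\le\theta/M$, and all derivatives of $k$ are $O(1/M)$ on $1\le|y|\le2$. Modifying $k$ in this annulus, we obtain a radial function $\tilde k$ with the same orders of magnitude, equal to $k$ on $B_1$, supported in $B_2$, and with $\int\tilde k=0$. Set
\[
U:=M|y|^2+U_1+\tilde k,\qquad W:=-\Delta U+\frac\theta2\ln U .
\]

On $B_1$ write $U=M(|y|^2+M^{-2})+Z$. Then $Z$ is radial, $Z(0)=0$, and
\[
\Delta Z=\frac\theta2\ln(|y|^2+M^{-2})-W_1 .
\]
So $Z$ is smooth and $|Z|+|y||\nabla Z|\le C|y|^2\ln M$. For large $M$ it follows that $U>0$ on $B_1$, and there
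\[
W-W_1=\text{const}+\frac\theta2\ln\Big(1+\frac Z{M(|y|^2+M^{-2})}\Big),\qquad
|\nabla(W-W_1)|\le\frac{C\ln M}M\,\frac{|y|}{|y|^2+M^{-2}}.
\]
Outside $B_1$, $U$ is again positive, and $\nabla(W-W_1)$ is bounded by $1/M$ times a fixed rapidly decaying function. Consequently $\|\nabla(W-W_1)\|_{L^2(\R^2)}\to0$ as $M\to\infty$.

The function $\frac14(y\cdot\nabla\tilde k-2\tilde k)$ has zero integral. It is therefore the divergence of a radial field $\mathbf K$ supported in $B_2$, with $|\mathbf K|\le C/M$. Hence $v:=\sigma^{1/2}U(y)$ solves
\[
\partial_tv-\Delta\Big(-\Delta v+\frac\theta2\ln v\Big)=\nabla\cdot\mathbf j,\qquad
\mathbf j=\mathbf j_1+\sigma^{-1/4}\big(\mathbf K-\nabla(W-W_1)\big)(y).
\]
The field $\mathbf j$ is radial with smooth divergence, so it is smooth. Its $L^2$ norm does not depend on time. By \eqref{flux}, we can fix $M$ so that $\|\mathbf j\|^2\le2\pi\theta^2+\varepsilon$.

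\textbf{Step 3. Transfer to $\Gamma$.} Use flat coordinates centred at $x_0$. Choose a smooth $v_0\colon\Gamma\to[0,1/4]$, positive away from $x_0$ and equal to $M|x|^2$ in a small disc. Let $\chi$ be a cutoff supported in this disc and equal to $1$ near $x_0$. Let $\chi_1$ be smooth, with unit integral, and zero near $x_0$. Define
\[
u=-1+v_0+\chi\,(v-M|x|^2)-\chi_1\int_\Gamma\chi\,(v-M|x|^2).
\]
Away from $x_0$, the functions $v-M|x|^2$ and $\mathbf j$ vanish to infinite order as $\sigma\to0$. The last integral is $O(\sigma)$ and has a bounded time derivative. So, for small $T$, the function $u$ has constant mass, takes values in $(-1,-1/2]$, and satisfies $1+u(x_0,t)=\sigma^{1/2}/M$.

Let $P(s)=F'(s)-\frac\theta2\ln(1+s)$, which is smooth on $[-1,-1/2]$. The function
\[
f:=\partial_tu-\Delta_\Gamma\big(w-P(u)\big)-\tg\cdot(\chi\mathbf j)
\]
vanishes near $x_0$, is bounded, and has zero mean. We may therefore take
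\[
\mathbf q=\chi\mathbf j-\tg P(u)+\tg\Delta_\Gamma^{-1}f .
\]
The last two terms are bounded, and the first is bounded away from $(x_0,T)$. Since $|u|\to1$ at that point, we obtain $\V_a\in L^\infty(0,T;L^2(\Gamma))$ and $\kappa(\V_a)\le\|\mathbf j\|^2\le2\pi\theta^2+\varepsilon$.
\end{proof}

Theorems \ref{main} and \ref{counter} together give the characterisation announced in the Introduction.

\begin{cor}
Let $F$ be given by \eqref{log} and let $1\le p,q\le\infty$. Property \eqref{sep} holds for all motions satisfying $\mathbf A_\Phi$, all tangential $\V_a\in L^q_{L^p}\cap L^2_{L^2}$ and all weak solutions if and only if $q=\infty$ and $p>2$.
\end{cor}

\appendix
\section{A monotonicity formula}\label{app:mon}

\begin{lem}\label{lem:mon}
Let $H$ be a real Hilbert space, and let $\xi,y\in L^2(0,h_1;H)$ satisfy $\|\xi-y\|_H^2\le\kappa$ almost everywhere. Suppose that, for some $e\in L^1_{\rm loc}(0,h_1]$,
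\[
\frac1\sigma\int_0^\sigma\big(y(s),\xi(s)-\xi(\sigma)\big)_H\,ds\le e(\sigma)\qquad\text{for almost all }\sigma\in(0,h_1).
\]
Then, for $0<h\le h_1$,
\[
\frac1h\int_0^h\|\xi\|_H^2\le\frac\kappa2\ln\frac{h_1}h+2\kappa+\frac3{h_1}\int_0^{h_1}\|\xi\|_H^2+2\int_h^{h_1}e(\sigma)\frac{d\sigma}\sigma .
\]
\end{lem}

\begin{proof}
Set
\[
Y(\sigma)=\frac1\sigma\int_0^\sigma y,\qquad Q(\sigma)=\frac1\sigma\int_0^\sigma(y,\xi)_H,\qquad \mathcal W=2Q-\|Y\|_H^2 .
\]
The hypothesis reads $Q\le(Y,\xi)_H+e$. Since $\sigma Y'=y-Y$ and $\sigma Q'=(y,\xi)_H-Q$, we have
\[
\sigma\mathcal W'\ge2(\xi-Y,y-Y)_H-2e=2\|y-Y\|_H^2+2(\xi-y,y-Y)_H-2e\ge-\frac\kappa2-2e .
\]
Divide by $\sigma$ and integrate over $(h,h_1)$. At the lower endpoint, Jensen's inequality and the identity $2(y,\xi)_H-\|y\|_H^2=\|\xi\|_H^2-\|\xi-y\|_H^2$ give
\[
\mathcal W(h)\ge\frac1h\int_0^h\|\xi\|_H^2-\kappa .
\]
At the upper endpoint, use $\mathcal W\le2Q$ and $2(y,\xi)_H\le3\|\xi\|_H^2+\kappa$.
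\end{proof}

\section{Two elementary inequalities}\label{app:ineq}

\begin{lem}
For $f\in C^{1,\alpha}(\Gamma_0)$, $0<\alpha<1$, $0<r\le1$ and $i=0,1$,
\begin{equation}\label{interp}
\|f\|_{C^i}\le C\big(r^{-2-i}\|f\|_{H^{-1}}+r^{1+\alpha-i}\|f\|_{C^{1,\alpha}}\big).
\end{equation}
If $D_r\subset D_R$ are concentric discs in $\R^2$ and $f\in H^1(D_R)$, then the mean values $f_r$ and $f_R$ of $f$ over these discs satisfy
\begin{equation}\label{discs}
|f_r-f_R|\le\Big(\frac1{2\pi}\ln\frac Rr\Big)^{1/2}\|\nabla f\|_{L^2(D_R)}.
\end{equation}
\end{lem}

\begin{proof}
For \eqref{interp}, localise to a chart and convolve with an even mollifier at scale $cr$. The derivatives of order $i$ of the mollifier have $H^1$ norm $O(r^{-2-i})$. Since the mollifier is even, the approximation error in $C^i$ is $O(r^{1+\alpha-i})\|f\|_{C^{1,\alpha}}$.

For \eqref{discs}, let $0<s<1$. The means of $f$ over the circles of radii $sr$ and $sR$ differ by
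\[
\frac1{2\pi}\int_{sr<|x|<sR}\frac{x\cdot\nabla f}{|x|^2}\,dx .
\]
By the Cauchy-Schwarz inequality, this is bounded by the right-hand side of \eqref{discs}. Now integrate against $2s\,ds$.
\end{proof}

\end{document}
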